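\documentclass[shortnote,twocolumn]{jpsj3}
\usepackage{txfonts}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\PG}{P_{\mathrm G}}
\newcommand{\ketvac}{\lvert 0\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}

\title{Embedding Free-Fermion Gaussian States on Arbitrary Graphs into Gutzwiller-Projected Bardeen--Cooper--Schrieffer Wave Functions: Construction and Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}
\abst{%
We give an explicit Gutzwiller-projected Bardeen--Cooper--Schrieffer (BCS) representation of every pure Gaussian state of fermions coupled to a static $\mathbb{Z}_2$ gauge field.
It holds on any connected graph, for either parity and in every gauge sector, provided that the spin strings of the fermionization come from an ordering of the edges at each vertex.
For periodic finite-range strings this condition is also necessary: without it, some Gaussian state has exponentially small overlap with all projected BCS states.
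The representation remains exact after one layer of arbitrary invertible gates on neighboring spins, but can fail after two.
}

\begin{document}

\maketitle

Solvable models show what a variational ansatz can express.
For Gutzwiller-projected Bardeen--Cooper--Schrieffer (BCS) states of Abrikosov fermions, exact examples include the Kitaev honeycomb model~\cite{kitaev2006,burnell2011,misawa2026} and stabilizer states built from Majorana dimers~\cite{macedo2025,harrison2025}.
Kaneko~\cite{kaneko2026a} recently added the Jordan--Wigner (JW) images of even-parity Gaussian states with nonzero vacuum overlap, using an auxiliary matrix whose principal Pfaffians equal one.
That matrix has since been applied to Rydberg systems~\cite{kaneko2026b}.
Odd parity, multiband states, and higher-dimensional fermionization with gauge sectors were left open in Ref.~\cite{kaneko2026a}.
Here we settle these three cases with a single pairing matrix and extend the embedding to a class of non-Gaussian states.
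We also prove a converse: among periodic finite-range fermionizations with the standard Gauss law, the construction covers exactly those whose Gaussian states can all be embedded.

We consider a connected simple graph with a spin-$1/2$ on each of its $L$ edges and a spinless fermion $a_v$ on each of its $N$ vertices.
Let
\begin{align}
 \label{eq:AB}
 B_v=\prod_{e\ni v}\sigma_e^z,
 \qquad
 A_e=\sigma_e^x\prod_{f\ne e}(\sigma_f^z)^{M_{e,f}},
\end{align}
where $M_{e,f}\in\{0,1\}$.
Fermi statistics requires $M_{e,f}+M_{f,e}$ to be odd exactly when $e$ and $f$ share a vertex, which we assume throughout.
We call $M$ \emph{ordered} if the edges at each vertex can be linearly ordered so that $M_{e,f}=1$ exactly when $f$ precedes $e$ at a shared vertex.
This is the choice of Bravyi and Kitaev~\cite{bravyi2002}, which is closely related to exact lattice bosonization~\cite{chen2018,chen2023}.

A gauge sector is specified by background charges $q_v=\pm1$ and link variables $\eta_{u,v}=-\eta_{v,u}=\pm1$.
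With $\gamma_v=a_v+a_v^\dagger$, the fermionization in this sector is a nonzero linear map $\E$ from fermion states to spin states such that
\begin{align}
 \label{eq:E}
 B_v\E=q_v\E(1-2n_v),
 \qquad
 A_e\E=\ii\eta_{u,v}\E\gamma_u\gamma_v
\end{align}
for $e=\{u,v\}$.
The first relation is the Gauss law, and it fixes the all-up component of $\E$ up to a factor.
The second relation then fixes all other components, so $\E$ is unique.
We construct it below for ordered $M$.
Every other $M$ is reached by controlled-$Z$ gates, each of which flips one pair $M_{e,f},M_{f,e}$.

Since $\prod_vB_v=1$, the map $\E$ is supported on fermion parity $\prod_vq_v$.
It can be normalized to an isometry there, because $\E^\dagger\E$ commutes with all fermion bilinears.
At fixed $q$, products of $A_e$ around loops distinguish $2^{L-N+1}$ flux sectors, each of dimension $2^{N-1}$, and these exhaust the spin space.
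Any Hermitian linear combination of $B_v$, $A_e$, $\ii A_eB_u$, $\ii A_eB_v$, and $A_eB_uB_v$ becomes quadratic in each sector.
It therefore has a complete set of eigenstates $\E|G\rangle$ with $|G\rangle$ Gaussian.

Given a pure Gaussian state $|G\rangle$ of either parity, choose a set $R$ of occupied vertices on which its amplitude is nonzero, and let $\gamma_R=\prod_{v\in R}\gamma_v$.
The Gaussian state $\gamma_R^\dagger|G\rangle$ overlaps the vacuum, so Thouless's theorem~\cite{thouless1960} gives
\begin{align}
 \label{eq:psi}
 |G\rangle\propto\gamma_R|\psi\rangle,
 \qquad
 |\psi\rangle=\exp\Bigl(\sum_{u<v}\psi_{u,v}a_u^\dagger a_v^\dagger\Bigr)\ketvac .
\end{align}
Set $r_v=-1$ on $R$ and $r_v=1$ elsewhere.
The map $\E\gamma_R$ obeys Eq.~(\ref{eq:E}) with $q_v\to r_vq_v$ and $\eta_{u,v}\to r_ur_v\eta_{u,v}$.
Odd parity and vanishing vacuum overlap are thus absorbed into the gauge sector.
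It remains to embed $\E|\psi\rangle$ for arbitrary $\eta$ and arbitrary $q$ with $\prod_vq_v=1$.

We label the Abrikosov fermions by $\mu=(e,\alpha)$ with $\alpha=\uparrow,\downarrow$.
For an antisymmetric matrix $F$, the projected BCS state is
\begin{align}
 \label{eq:pgbcs}
 |\Phi[F]\rangle=\PG\exp\Bigl(\frac12\sum_{\mu,\nu}F_{\mu,\nu}c_\mu^\dagger c_\nu^\dagger\Bigr)\ketvac ,
\end{align}
where $\PG$ enforces $n_{e,\uparrow}+n_{e,\downarrow}=1$.
In the site-ordered basis $|x\rangle=c_{1,x_1}^\dagger\cdots c_{L,x_L}^\dagger\ketvac$, its amplitude is the Pfaffian of the submatrix $\bm F_x$ on the labels $(e,x_e)$.
A Pfaffian is linear in each row-and-column pair, so one-spin operators preserve the form of Eq.~(\ref{eq:pgbcs}).

Let $M$ be ordered and $L$ be even.
We attach $(e,\uparrow)$ to one endpoint of $e$ and $(e,\downarrow)$ to the other, in such a way that the number of up labels at $v$ is odd exactly when $q_v=-1$.
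This is always possible.
An arbitrary attachment violates the rule at an even number of vertices, and exchanging the labels along a path between two of them repairs both without affecting any other vertex.
Let $v(\mu)$ be the vertex that holds $\mu$.
We sort the labels first by vertex and then by the edge order at that vertex.
For $\mu<\nu$, we choose
\begin{align}
 \label{eq:choice}
 F_{\mu,\nu}&=w_\mu w_\nu F^0_{\mu,\nu},
 \quad
 F^0_{\mu,\nu}=
 \begin{cases}
  1, & v(\mu)=v(\nu),\\
  \psi_{v(\mu),v(\nu)}, & v(\mu)\ne v(\nu),
 \end{cases}
 \\
 \label{eq:w}
 w_{e,\uparrow}&=1,
 \qquad
 w_{e,\downarrow}=\ii(-1)^{m_e}\eta_{v(e,\uparrow),v(e,\downarrow)} .
\end{align}
Here $m_e$ counts the up labels that precede the label of $e$ at a vertex, summed over the two endpoints of $e$.
Blocks of ones at the vertices are familiar from Kasteleyn's treatment of the classical Ising model~\cite{kasteleyn1963,chelkak2017}.

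To evaluate this state, let $X$ be an even set of labels, and let $\partial X$ be the set of vertices that hold an odd number of them.
If two labels adjacent in $X$ lie at the same vertex, their rows of $\bm F^0_X$ agree outside their own $2\times2$ block.
Subtracting one row and column from the other shows that both labels can be deleted without changing the Pfaffian.
Repeating this step gives
\begin{align}
 \label{eq:pf}
 \Pf\bm F^0_X=\Pf\bm\psi_{\partial X}.
\end{align}
Define a map $W$ from the $a$ fermions to the $c$ fermions by $\langle X|W=\langle\partial X|$ for all $X$, using increasingly ordered occupation bases.
Equation~(\ref{eq:pf}) says that $W|\psi\rangle$ is the unprojected BCS state with pairing matrix $F^0$.

Let $\Gamma_\mu=c_\mu+c_\mu^\dagger$, and let $Z_\mu$ be the product of $1-2n_\nu$ over the labels $\nu<\mu$ at the vertex $v(\mu)$.
The operator $Z_\mu\Gamma_\mu$ flips the occupation of $\mu$, with a sign given by the parity of the occupied labels at earlier vertices.
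The operator $\gamma_{v(\mu)}$ produces the same sign on $\partial X$.
Hence,
\begin{align}
 \label{eq:W}
 Z_\mu\Gamma_\mu W&=W\gamma_{v(\mu)},
 \nonumber\\
 \prod_{v(\mu)=v}(1-2n_\mu)\,W&=W(1-2n_v).
\end{align}
The operators $n_\mu$ and $\Gamma_{e,\uparrow}\Gamma_{e,\downarrow}$ commute with $\PG$.
On the projected space, $1-2n_{e,\downarrow}=\sigma_e^z$, $1-2n_{e,\uparrow}=-\sigma_e^z$, and $\ii\Gamma_{e,\uparrow}\Gamma_{e,\downarrow}=-\sigma_e^y$.
By our rule for the up labels, the product in the second line of Eq.~(\ref{eq:W}) becomes $q_vB_v$.
For $u=v(e,\uparrow)$ and $v=v(e,\downarrow)$, the first line gives
\begin{align}
 \ii\PG W\gamma_u\gamma_v
 =-(-1)^{m_e}\sigma_e^y\prod_{f\ne e}(\sigma_f^z)^{M_{e,f}}\,\PG W .
\end{align}
Finally, $D=\prod_\mu w_\mu^{n_\mu}$ satisfies $D\sigma_e^yD^{-1}=-(-1)^{m_e}\eta_{u,v}\sigma_e^x$.
The nonzero map $D\PG W$ thus obeys both relations in Eq.~(\ref{eq:E}).
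Uniqueness yields
\begin{align}
 \label{eq:identity}
 \E|\psi\rangle\propto D\PG W|\psi\rangle=|\Phi[F]\rangle .
\end{align}
Therefore, \emph{for ordered strings on any connected graph with even $L$, every pure Gaussian state in every gauge sector is a single projected BCS state.}

For odd $L$, Eq.~(\ref{eq:pgbcs}) vanishes identically, and one unpaired fermion is unavoidable.
We then add an empty vertex with $q_v=1$, joined to the graph by an edge that is last in the order at its other endpoint.
The new spin is frozen up, and Eq.~(\ref{eq:E}) is unchanged for the old spins.
Equation~(\ref{eq:identity}) on the enlarged graph gives the amplitudes as Pfaffians with one fixed extra row, which is the unpaired orbital.

The pairing matrix is long-ranged in general, but it inherits a local parent Hamiltonian.
For consecutive labels $\mu<\nu$ at a vertex, Eq.~(\ref{eq:W}) implies
\begin{align}
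 \label{eq:K}
 K_{\mu,\nu}W=W,
 \qquad
 K_{\mu,\nu}=(c_\mu^\dagger-c_\mu)(c_\nu^\dagger+c_\nu).
\end{align}
These $2L-N$ independent commuting conditions define the $2^N$-dimensional range of $W$.
Each vertex thus carries an open flat-band Kitaev chain.
Its end operators, $c_\mu^\dagger+c_\mu$ for the first label and $c_\mu^\dagger-c_\mu$ for the last, represent $a_v^\dagger+a_v$ and $a_v^\dagger-a_v$.
We substitute them into a quadratic parent Hamiltonian of $|\psi\rangle$, add $-\sum K_{\mu,\nu}$, and conjugate by $D$.
The result is a Bogoliubov--de Gennes parent Hamiltonian for $F$, which is local or gapped whenever the original one is.

The JW transformation is the special case of a star graph with center $0$ and leaves $1,\dots,L$.
For $q_v=\eta_{0,j}=1$, we have $B_j=\sigma_j^z$ and $A_j=\sigma_j^x\prod_{\ell<j}\sigma_\ell^z$, and $A_iA_j$ represents $\gamma_i\gamma_j$.
Leaving the center empty and attaching all up labels to it reproduces the matrix of Ref.~\cite{kaneko2026a}, with $w_{j,\downarrow}=\ii(-1)^{j-1}$ accounting for our different basis ordering.
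Filling the center gives the odd-parity states.
Multiband states need only one vertex per orbital, since no translation symmetry has been assumed.
Taking the graph to be a lattice gives local fermionizations in any dimension.

The construction also includes Kitaev's representation~\cite{kitaev2006} of each spin by four Majorana operators with a fixed product.
Suppose that some of these operators are frozen in pairs that connect all spins, and that the rest are in a Gaussian state.
Split each quartet into two doublets.
The frozen pairs link the doublets into chains and rings, and we open each ring by counting one of its pairs as part of the Gaussian state.
Take the chains as vertices and the doublets as labels, with members $\pm\Gamma_\mu$ and $\pm\ii(c_\mu^\dagger-c_\mu)$.
We choose the relative signs so that the constraint becomes single occupancy, and the overall signs, successively along each chain, so that $K_{\mu,\nu}=1$.
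The unprojected state is then proportional to $W\gamma_R|\psi\rangle$.
Equations~(\ref{eq:pf}) and (\ref{eq:W}) hold even if this graph has loops or multiple edges.
For even $L$, a nonzero projection requires even $|R|$, so $\gamma_R$ is a product of edge bilinears and acts as a Pauli string after projection.
The spin state is therefore $|\Phi[F^0]\rangle$ up to one-spin operators.

The embedding extends beyond Gaussian states.
Choose disjoint pairs of edges, each pair being consecutive at a shared vertex.
For the JW chain, these are nonoverlapping nearest-neighbor bonds.
Let $T$ be a product of arbitrary invertible two-spin operators on these pairs, which need not be unitary or conserve parity.
Then \emph{$T\E|G\rangle$ is again a single projected BCS state.}

To show this, we absorb $D$ into $T$ and one-spin operators, and number the edges so that partners are adjacent.
We write $\Pf\bm F^0_x=\langle\theta_{1,x_1}\cdots\theta_{L,x_L}\rangle$ as a Gaussian Grassmann average with $\langle\theta_\mu\theta_\nu\rangle=F^0_{\mu,\nu}$.
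For a pair $(e,f)$ with $e$ first, let $\theta$ and $\theta'$ be the variables of $e$ and $f$ at the shared vertex, and let $\xi$ and $\zeta$ be their other variables.
We have $\langle\theta\theta'\rangle=1$, and $\theta'-\theta$ has no contraction with any variable other than $\theta$ and $\theta'$.
Inside the average we may therefore replace
\begin{align}
 (\theta\theta',\ \theta\zeta,\ \xi\theta',\ \xi\zeta)
 \to
 (1,\ \theta\zeta,\ \xi\theta,\ \xi\zeta).
\end{align}
The right-hand side is a basis of the even Grassmann polynomials in three variables.
After $T$ is applied, the pair inserts another such basis $t_{\alpha,\beta}$, where $\alpha,\beta=0,1$ refer to one-spin bases that we are free to choose.

For generic one-spin bases, every $t_{0,0}$ has a nonzero constant term, and $\mathcal N=\langle\prod t_{0,0}\rangle\ne0$, where the product runs over the pairs.
Indeed, these quantities are multilinear in the basis vectors.
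They do not vanish identically, because the span of the possible $t_{0,0}$ contains $1$.
Each $t_{0,0}$ is then a multiple of the exponential of a quadratic form.
Such a factor only changes the quadratic action, so $\langle Y\rangle'=\langle Y\prod t_{0,0}\rangle/\mathcal N$ obeys Wick's theorem (by continuity if $F^0$ is singular).

Write $t_{\alpha,\beta}/t_{0,0}=C_{\alpha,\beta}+\omega_{\alpha,\beta}$, with $C_{\alpha,\beta}$ constant and $\omega_{\alpha,\beta}$ quadratic.
Then $\omega_{0,0}=0$, and the other three $\omega_{\alpha,\beta}$ are linearly independent.
Every invertible complex $3\times3$ matrix $V$ is the cofactor matrix of $\sqrt{\det V}\,(V^{\mathsf T})^{-1}$.
Hence there are linear combinations $\tilde\xi,\tilde\theta,\tilde\zeta$ of $\xi,\theta,\zeta$ with $\omega_{0,1}=\tilde\theta\tilde\zeta$, $\omega_{1,0}=\tilde\xi\tilde\theta$, and $\omega_{1,1}=\tilde\xi\tilde\zeta$.
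Set $\tilde\theta_{e,0}=\tilde\theta_{f,0}=\tilde\theta$, $\tilde\theta_{e,1}=\tilde\xi$, and $\tilde\theta_{f,1}=\tilde\zeta$, and keep $\tilde\theta_\mu=\theta_\mu$ on unpaired edges.
Each pair now inserts $C_{\alpha,\beta}+\tilde\theta_{e,\alpha}\tilde\theta_{f,\beta}$ into $\mathcal N\langle\cdots\rangle'$, and Wick's theorem gives
\begin{align}
 \label{eq:layer}
 \langle x|T|\Phi[F^0]\rangle=\mathcal N\Pf\tilde{\bm F}_x,
 \quad
 \tilde F_{\mu,\nu}=\langle\tilde\theta_\mu\tilde\theta_\nu\rangle'+C_{\mu,\nu}.
\end{align}
Here $C_{(e,\alpha),(f,\beta)}=-C_{(f,\beta),(e,\alpha)}=C_{\alpha,\beta}$ for partners, and $C_{\mu,\nu}=0$ otherwise.
Returning to the original one-spin bases completes the proof.

We now turn to the converse.
Take a connected periodic lattice with periodic finite-range $M$, on a torus whose periods all exceed a sufficiently large constant.
\emph{If $M$ is not ordered, then every gauge sector contains a normalized Gaussian state $|G\rangle$ such that}
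\begin{align}
 \label{eq:nogo}
 \bigl|\langle\Phi[F]|\E|G\rangle\bigr|\le e^{-cL}\,\|\Phi[F]\|
 \quad\text{for all }F,
\end{align}
\emph{with $c>0$ independent of $L$.}
We first find a six-spin state that is not a projected BCS state.
We then produce it from $\E|G\rangle$ by one-spin measurements, and finally repeat this throughout the lattice.

Let $\PP$ consist of the vectors obtained from states~(\ref{eq:pgbcs}) by contracting any number of spins with one-spin bras, together with their limits.
It is closed under further contractions, one-spin operators, and relabeling of the spins.
If six spins remain, their amplitude has the form
\begin{align}
 \Pf\begin{pmatrix}\bm F_x&\bm U_x\\-\bm U_x^{\mathsf T}&\bm V\end{pmatrix}
 =\Pf\bm V\cdot\Pf\bigl(\bm F_x+\bm U_x\bm V^{-1}\bm U_x^{\mathsf T}\bigr),
\end{align}
where $\bm V$ belongs to the contracted spins and a singular $\bm V$ is treated as a limit.
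The right-hand side is a six-spin state~(\ref{eq:pgbcs}).
Its $64$ amplitudes are polynomials in $4\binom62=60$ parameters, so these states lie in a proper algebraic subset.
A similar count appears for Pfaffian point processes~\cite{borodin2005}.
Hence some $\varphi\notin\PP$ has no vanishing amplitude.
With $y_i=0$ for up and $y_i=1$ for down, we can rescale it and write
\begin{align}
 \label{eq:phi}
 \varphi(y)=\prod_{\emptyset\ne S\subseteq\{1,\dots,6\}}\Bigl(1+\lambda_S\prod_{i\in S}y_i\Bigr),
\end{align}
solving for $\lambda_S$ in order of increasing $|S|$.

An unordered $M$ contains one of two \emph{defects}.
The first is a pair of edges with no common vertex and $M_{1,2}=M_{2,1}=1$.
The second is a triple of edges at one vertex with $M_{1,2}=M_{2,3}=M_{3,1}=1$.
Indeed, in the absence of both, $M$ relates only adjacent edges and is transitive at each vertex.
Each defect touches four vertices.
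We call sets of edges \emph{independent} if they share no vertex and $M$ vanishes between them.

Using $\gamma_R$ as before, we may assume $q_v=1$.
Then $\E^\dagger$ maps the all-up state to a multiple of $\ketvac$ and turns $A_e$ into $\ii\eta_{u,v}\gamma_u\gamma_v$.
Putting each spin of a defect into $|{\uparrow}\rangle+|{\downarrow}\rangle$ amounts to acting on the all-up state with
\begin{align}
 &1+A_1+A_2-A_1A_2\quad\text{or}
 \nonumber\\
 &1+A_1+A_2+A_3+A_2A_1+A_3A_2+A_1A_3
 \nonumber\\
 &\quad-A_3A_2A_1,
\end{align}
respectively.
In the resulting four-mode state, the four-particle amplitude is $-1$ or $-1/3$ times the nonzero Pfaffian of the two-particle amplitudes.
In the second case, the factor $3$ arises because the three terms of that Pfaffian are equal.
The state is therefore $e^{\Omega}(1+\rho\,b^\dagger b'^\dagger)\ketvac$ with $\rho\ne0$, where $\Omega$ is its two-particle part and $b^\dagger,b'^\dagger$ each create two of the four fermions.
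We rewrite it as
\begin{align}
 \label{eq:magic}
 Q\,(1+b^\dagger b'^\dagger)\ketvac,
 \qquad
 Q=e^{\Omega}\rho^{n_v},
\end{align}
where $v$ is one of the four vertices.
The operator $(Q^\dagger)^{-1}$ is a product of exponentials of quadratic operators, so it preserves Gaussian states.
The next step adapts the known use of such four-mode states as a resource for universal computation~\cite{bravyi2006,hebenstreit2019}.

Take $198$ independent translates of a defect.
We assign $192$ of them to the pairs $(i,S)$ with $i\in S$, and denote their pair operators by $b_{i,S}$ and $b'_{i,S}$.
From each of the remaining six we keep one edge as the output spin $i$.
Flipping that spin creates a fermion pair $b_i^\dagger$.
Contract the spins of the $192$ defects with $\langle{\uparrow}|+\langle{\downarrow}|$, and all other non-output spins with $\langle{\uparrow}|$.
For $|G\rangle=\prod(Q^\dagger)^{-1}|G_0\rangle$, the output amplitude of $\E|G\rangle$ is a nonzero constant times
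\begin{align}
 \label{eq:output}
 \langle0|\prod_ib_i^{y_i}\prod_{(i,S)}(1+b_{i,S}b'_{i,S})\,|G_0\rangle .
\end{align}

We build $|G_0\rangle$ from rings.
For pairs $b_k^\dagger=p_k^\dagger p_k'^\dagger$ with $k=1,\dots,m$, consider the Gaussian state
\begin{align}
 \exp\Bigl(\sum_{k<m}p_k'^\dagger p_{k+1}^\dagger-\lambda\,p_m'^\dagger p_1^\dagger\Bigr)\ketvac .
\end{align}
Its component with every pair empty or full is $(1+\lambda\prod_kb_k^\dagger)\ketvac$, because either none or all of the terms in the exponent must be used.
For each $i$, we take a ring with $\lambda=1$ through $b_i$ and all $b_{i,S}$.
For each $S$, we take a ring with $\lambda=\lambda_S$ through all $b'_{i,S}$ and multiply it by $\exp(\sum_{i\in S}b_{i,S}'^\dagger)$.
Let $|G_0\rangle$ be the product of these even Gaussian states.
In Eq.~(\ref{eq:output}), the rings of the first kind force both $b_{i,S}$ and $b'_{i,S}$ to have occupation $y_i$.
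The ring $S$ then contributes $1+\lambda_S\prod_{i\in S}y_i$.
Thus Eq.~(\ref{eq:output}) equals $\varphi(y)$, and already $\E|G\rangle\notin\PP$.

To obtain the exponential bound, extend the edges of the $198$ defects, which form a forest, to a finite tree in the lattice.
The torus contains $J\ge c'L$ independent translates of this tree, for a constant $c'>0$.
Let $|G\rangle$ now be the product of the above Gaussian states over the trees, with all other vertices empty.
If all spins outside the trees are fixed up, independence makes the remaining vector a product $\bigotimes_{k=1}^J\Psi_k$.
Each factor contracts to $\varphi$, so $\Psi_k\notin\PP$.

Any configuration with nonzero amplitude has $B_v=-1$ on an even number of vertices of each tree and nowhere else.
Its down edges outside the trees can therefore be completed into closed loops by tree edges.
The product of $A_e$ over these loops is a Pauli string that has $\E|G\rangle$ as an eigenvector.
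Consequently, every outside configuration leaves either zero or a Pauli string applied to $\bigotimes_k\Psi_k$.
By the Cauchy--Schwarz inequality over outside configurations, it suffices to bound the overlap of the normalized product $\bigotimes_k\Psi_k$ with unit vectors $\chi\in\PP$.

Measure every spin along an axis drawn uniformly from $x,y,z$, recording both the axis and the result.
The distribution of the outcomes $o_k$ on tree $k$ determines the state of that tree.
Denote this distribution by $\pi_k$ for the state $\Psi_k$.
For $\chi$, the state of tree $k$ conditioned on $o_1,\dots,o_{k-1}$ is a mixture of unit vectors in $\PP$, as seen by tracing out the later trees in the $\sigma^z$ basis.
Such mixtures form a compact set that does not contain the pure state $\Psi_k$.
Their outcome distributions $\pi'$ thus satisfy $\sum_{o}\sqrt{\pi_k(o)\pi'(o)}\le\kappa<1$.
One constant $\kappa$ serves for all $k$ and $L$, because $\eta$ takes only finitely many values on a tree.
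Summing over the outcomes from the last tree to the first gives
\begin{align}
 \Bigl|\Bigl\langle\chi\Bigm|\bigotimes_k\Psi_k\Bigr\rangle\Bigr|
 &\le\sum_{o_1,\dots,o_J}\prod_k\sqrt{\pi_k(o_k)\,\pi'(o_k|o_1,\dots,o_{k-1})}
 \nonumber\\
 &\le\kappa^{J},
\end{align}
where the first inequality follows by inserting the measurement's resolution of the identity.
This proves Eq.~(\ref{eq:nogo}).

Two consequences follow.
First, strings invariant under a threefold rotation about a vertex of the honeycomb, triangular, or cubic lattice always contain a defect of the second type, whereas ordered strings on the same lattices are embedded exactly.
Second, Eq.~(\ref{eq:layer}) cannot be extended to two layers.
Consider a ring with $L$ divisible by four and ordered strings $M_{e,e-1}=1$.
For $e=1,5,9,\dots$, swap the spins $e+1$ and $e+2$, and then apply a controlled-$Z$ gate to $e$ and $e+1$.
Up to a relabeling of the spins, this is a controlled-$Z$ gate on $e$ and $e+2$.
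It creates periodic defects of the first type, so Eq.~(\ref{eq:nogo}) applies.

In summary, the pairing matrix in Eqs.~(\ref{eq:choice}) and (\ref{eq:w}) embeds pure Gaussian states of any parity, band number, dimension, and gauge sector into projected BCS states with two Abrikosov fermions per spin.
One further layer of arbitrary invertible two-spin gates can be absorbed, which supplies non-Gaussian initial states for variational Monte Carlo calculations at the cost of a single Pfaffian.
For periodic finite-range strings of the form in Eq.~(\ref{eq:AB}), all Gaussian states can be embedded at all large sizes if and only if the strings are ordered.
The converse relies on a specially constructed Gaussian state and gives no numerical value for $c$.
Whether a particular ground state with unordered strings can be embedded, and how fermionizations with other Gauss laws are classified, are left for future work.

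\end{document}
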